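\documentclass[fleqn]{llncs}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\TPTL}{\mathit{TPTL}}
\newcommand{\MTL}{\mathit{MTL}}
\newcommand{\FO}{\mathit{FO}}
\newcommand{\mtlus}{\MTL[\mathsf{U}_I,\mathsf{S}_I]}
\newcommand{\mtlmso}{\MTL[\mathit{MSO}]}
\newcommand{\us}{[\mathsf{U},\mathsf{S}]}
\newcommand{\uu}{[\mathsf{U}]}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\Gap}{\mathit{Gap}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\prd}{\mathit{pred}}
\newcommand{\fst}{\mathit{first}}
\newcommand{\out}{\mathit{out}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}

\begin{document}

\title{On Expressive Powers of Freeze Logics:\\ One Clock, Two Clocks, and the Past}
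\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Over timed words, the freeze logic $\TPTL\us$ is more expressive than the metric logic $\mtlus$: Pandya and Shah showed that even $\TPTL[\F]$ is not contained in $\mtlus$. We strengthen this separation and determine how far it extends. Our first result is that a two-clock formula of $\TPTL[\F]$ cannot be expressed in one-clock $\TPTL\us$, even if arbitrary real constants and all MSO-definable modalities are allowed. Our second result is that no such separation exists above two clocks. Each of $\TPTL[\F]$, $\TPTL\uu$, $\TPTL[\F,\Pa]$ and $\TPTL\us$ is equivalent to its own two-clock fragment, in both pointwise and continuous time. Our third result is that over timed words the past modalities can also be eliminated. Hence the two-clock future fragment of $\TPTL$ defines exactly the timed languages of first-order logic $\FO[<,+1]$. The translations are effective and need no new constants.
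\end{abstract}

\section{Introduction}

A real-time temporal logic must provide some means of measuring the delay between two events. The metric logic $\mtlus$ does this by attaching an interval to each modality. The freeze logic $\TPTL\us$ stores time stamps in variables, called clocks, and compares them with the current time \cite{AH93,AH94}. Every metric formula can be written with one clock, and every freeze formula can be written in the first-order logic of order and metric, $\FO[<,+1]$. This paper is about the logics between these two ends. Unless stated otherwise, they are interpreted over timed words, that is, in pointwise time.

Alur and Henzinger \cite{AH93} conjectured that over dense time freezing is more powerful than interval constraints. Bouyer \emph{et al.} \cite{BCM05} proved this for the future fragments. Pandya and Shah \cite{PS11} proved it in the presence of past: using EF games, they showed that $\TPTL[\F]\not\subseteq\mtlus$. Their separating formula has one clock, and it becomes expressible in $\mtlus$ once half-integer constants are permitted (see Section~\ref{sec:sep}). It therefore does not tell us what further clocks contribute, or whether a freeze logic needs past modalities.

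Several later results bear on these questions. In continuous time, $\mtlus$ is expressively complete for first-order logic if it is given rational constants \cite{HOW13} or counting modalities \cite{Hun13}. Neither addition suffices in pointwise time \cite{PD06,HOW19}. There, Ho, Ouaknine and Worrell \cite{HOW19} obtained completeness by adding generalized until and since modalities; over unbounded time their theorem uses both past and rational constants. Antonopoulos \emph{et al.} \cite{AHRW15} proved that three first-order variables suffice over $(\mathbb R,<,+1)$, and Fortin \cite{For19} extended this to all linear orders with interval-preserving relations. Three variables can be simulated by two clocks and the current position, provided that time is strictly monotonic and the logic can move in both directions. This gives no bound for future logics.

On the side of separations, Lasota and Walukiewicz \cite{LW08} gave a two-clock language that no one-way one-clock alternating timed automaton accepts. Krishna \emph{et al.} \cite{KMMP21} showed that this language is definable in their logic GQMSO, which is equivalent to the temporal logic PnEMTL and to two-way one-clock alternating timed automata with reset-free loops. For the decidable unilateral fragment of $\TPTL\us$, one clock is as good as many \cite{HKMMP25}. Over non-monotonic data words, Carapelle \emph{et al.} \cite{CFFQ14} separated one register from two in $\TPTL\uu$ and left the higher levels open.

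We write $\TPTL^k[O]$ for the logic with $k$ clocks and the modalities in $O$. Our results are the following.
\begin{itemize}
\item $\TPTL^2[\F]$ is not contained in $\mtlmso$, the metric logic with all MSO-definable future and past modalities and all real constants (Theorem~\ref{thm:sep}). This logic contains $\mtlus$, $\TPTL^1\us$ and GQMSO. The separation already holds over strictly monotonic words of duration less than $2$.
\item The clock hierarchy ends at two: $\TPTL[O]\equiv\TPTL^2[O]$ when $O$ is $\{\F\}$, $\{\mathsf U\}$, $\{\F,\Pa\}$ or $\{\mathsf U,\mathsf S\}$ (Theorem~\ref{thm:two}). This holds over every linear order with non-decreasing time stamps, and so in continuous time as well.
\item $\TPTL^2\uu\equiv\TPTL\us\equiv\FO[<,+1]$ over finite and infinite, weakly and strictly monotonic timed words (Theorem~\ref{thm:fo}). This is a dense-time counterpart of the theorem of Gabbay \emph{et al.} \cite{GPSS80} that future LTL is expressively complete. Unlike the completeness theorem of \cite{HOW19}, it needs neither past nor rational constants. It also contrasts with $\MTL$, where past does add power \cite{BCM05}.
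\end{itemize}
Figure~\ref{fig:sum} shows the resulting picture. All our translations are effective, but we claim no elementary bound on their size.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,transform shape,>=stealth,
  box/.style={rectangle,draw}]
\node[box] (fo) at (0,3) {$\TPTL^2\uu\equiv\TPTL\us\equiv\FO[<,+1]$};
\node[box] (one) at (-3,1.5) {$\TPTL^1\us$};
\node[box] (f) at (3,1.5) {$\TPTL^2[\F]\equiv\TPTL[\F]$};
\node[box] (mtl) at (-3,0) {$\mtlus$};
\node[box] (mso) at (3,0) {$\mtlmso$};
\draw[->] (fo) -- (one);
\draw[->] (fo) -- (f);
\draw[->] (one) -- (mtl);
\draw[->] (mso) -- (one);
\draw[->,dashed] (mso) -- (f);
\end{tikzpicture}
\caption{Timed logics in pointwise time. A solid arrow from $A$ to $B$ means $B\subseteq A$, and the dashed arrow means $B\not\subseteq A$.}
\label{fig:sum}
\end{figure}

Section~\ref{sec:logics} introduces the logics. Section~\ref{sec:sep} proves the separation. Section~\ref{sec:two} reduces the number of clocks to two, and Section~\ref{sec:fo} translates first-order logic into the future freeze logic.

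\section{Timed Logics: Syntax and Semantics}
\label{sec:logics}

\subsection{Preliminaries}
A \emph{timed word} over a finite alphabet $\Sigma$ is a non-empty finite or infinite sequence $\rho=(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$ with $\sigma_i\in\Sigma$ and real time stamps $0\le\tau_1\le\tau_2\le\cdots$. It is \emph{strictly monotonic} if its time stamps are distinct. Its set of positions is $\dom(\rho)$. We write $\rho^e$ for the suffix that starts at position $e$, and its positions keep their numbers. Time need not diverge.

More generally, a \emph{timed order} $\rho$ is a non-empty linear order $\dom(\rho)$ with a labelling $\sigma$ and a non-decreasing real-valued map $\tau$. Continuous time is the case $\dom(\rho)=[0,\infty)$ and $\tau_i=i$.

For logics $\mathcal G_1$ and $\mathcal G_2$, we write $\mathcal G_1\subseteq\mathcal G_2$ if every language of timed words definable in $\mathcal G_1$ is definable in $\mathcal G_2$. We write $\equiv$ for containment in both directions.

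A relation $R$ on positions is \emph{monotone} if
\[
R(i,j),\quad i'\le i,\quad j\le j' \quad\text{imply}\quad R(i',j').
\]
The relations $\tau_j-\tau_i>c$ and $\tau_j-\tau_i\ge c$ are monotone. Both of our translations rest on this fact.

\subsection{Freeze Logics and First-Order Logic}
Fix a set of constants $K\subseteq\mathbb R$ with $K=-K$. The standard choice is $K=\mathbb Z$. The formulas of $\TPTL\us$ are
\[
\phi ::= \top \mid a \mid T-x\succ c \mid \neg\phi \mid \phi\land\phi \mid x.\phi \mid \phi\U\phi \mid \phi\Si\phi ,
\]
where $a\in\Sigma$, $x$ is a clock, ${\succ}\in\{>,\ge\}$ and $c\in K$. The atoms $T-x\succ c$ are \emph{guards}. Comparisons by $<$, $\le$ and $=$ are boolean combinations of guards. For a timed order $\rho$, a position $i$ and a valuation $\nu$ of the clocks,
\[
\begin{array}{lcl}
\rho,i,\nu\models a &\text{ iff }& \sigma_i=a\\
\rho,i,\nu\models T-x\succ c &\text{ iff }& \tau_i-\nu(x)\succ c\\
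\rho,i,\nu\models x.\phi &\text{ iff }& \rho,i,\nu(x\leftarrow\tau_i)\models\phi\\
\rho,i,\nu\models \phi\U\psi &\text{ iff }& \exists j>i.\ \rho,j,\nu\models\psi \text{ and } \forall i<k<j.\ \rho,k,\nu\models\phi\\
\rho,i,\nu\models \phi\Si\psi &\text{ iff }& \exists j<i.\ \rho,j,\nu\models\psi \text{ and } \forall j<k<i.\ \rho,k,\nu\models\phi .
\end{array}
\]
Let $\F\phi=\top\U\phi$, $\Pa\phi=\top\Si\phi$ and $\E\phi=\Pa\phi\lor\phi\lor\F\phi$. The fragment $\TPTL[O]$ uses only the modalities in $O$, and $\TPTL^k[O]$ also uses at most $k$ clocks. A clock may be frozen repeatedly.

A formula is \emph{closed} if no clock occurs free in it. Its truth is then independent of $\nu$, and its language is the set of timed words that satisfy it at the first position. (In \cite{PS11} free clocks start at $\tau_1=0$, which amounts to freezing them at the first position.)

The logic $\FO_K$ quantifies over positions and has the atoms $a(v)$, $v\le v'$ and $\tau(v')-\tau(v)\succ c$ with $c\in K$. For $K=\mathbb Z$ it is $\FO[<,+1]$. The clauses above show that $\TPTL\us\subseteq\FO_K$.

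\subsection{Metric Logics}
The logic $\mtlus$ has no clocks. Its modality $\phi\,\mathsf U_I\,\psi$ means $x.(\phi\U(\psi\land T-x\in I))$, where $I$ is an interval with end points in $\mathbb N\cup\{\infty\}$, and $\mathsf S_I$ is symmetric. We prove our separation for a much larger logic, $\mtlmso$:
\[
\phi ::= a \mid \neg\phi \mid \phi\land\phi \mid \langle\mu;I_1,\dots,I_s\rangle(\phi_1,\dots,\phi_r).
\]
Here $I_1,\dots,I_s$ are arbitrary intervals of $\mathbb R$, and $\mu(z,X_1,\dots,X_r,Y_1,\dots,Y_s)$ is a formula of monadic second-order logic (MSO) over untimed words. The modal formula holds at position $i$ of $\rho$ iff the untimed word of $\rho$ satisfies $\mu$ under
\[
z=i,\qquad X_l=\{j \mid \rho,j\models\phi_l\},\qquad Y_l=\{j \mid \tau_j-\tau_i\in I_l\}.
\]
The \emph{depth} of a formula is the nesting depth of its modalities.

\begin{proposition}\label{prop:contain}
$\mtlus$, $\TPTL^1\us$ and PnEMTL are contained in $\mtlmso$, even when they are allowed real constants. GQMSO is also contained in $\mtlmso$.
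\end{proposition}
\begin{proof}
A closed one-clock formula $\phi$ is equivalent to $x.\phi$. The maximal subformulas of $\phi$ of the form $x.\psi$ are closed. Replace them by predicates $X_l$, and replace the remaining guards by predicates $Y_l$. What is left is an untimed LTL formula, which is expressible in MSO. Induction on the nesting of freezes now handles $\TPTL^1\us$, and hence $\mtlus$.

A PnEMTL modality asserts that there are positions, at distances from the current one lying in given intervals, such that the truth values of the arguments on the segments they delimit form words in given regular languages. This is an MSO condition on $z$, the $X_l$ and the $Y_l$. Finally, GQMSO is equivalent to PnEMTL \cite{KMMP21}. \qed
\end{proof}

\section{Separating $\TPTL[\F]$ from One-Clock Logics}
\label{sec:sep}

The formula of Pandya and Shah says that some $a$ is followed by a $b$ and then a $c$, both at a distance in $(1,2)$ from the $a$. By a case split in the style of \cite{BCM05}, the condition on that $a$ is equivalent to
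\[
(\F_{(1,\frac32]}b\land\F_{(\frac32,2)}c)\ \lor\ \F_{(1,\frac32]}(b\land\F_{[0,\frac12)}c)\ \lor\ \F_{(\frac32,2)}(c\land\Pa_{[0,\frac12)}b).
\]
So we need a different formula. Let $W=(T-x>1)\land(T-y<1)$ and
\[
\phi_*=\F\,x.\Bigl(a\land\F\,y.\bigl(a\land\F(b\land W)\land\neg\F(c\land W)\bigr)\Bigr).
\]
It says that for some two $a$'s, at times $s$ and $t$, the window $(s+1,t+1)$ contains a $b$ but no $c$.

\begin{theorem}\label{thm:sep}
No formula of $\mtlmso$ agrees with $\phi_*$ on all finite strictly monotonic timed words with time stamps in $[0,2)$. Hence $\TPTL^2[\F]\not\subseteq\mtlmso$. The non-containment also holds over infinite, strictly monotonic words with divergent time.
\end{theorem}

Fix $\psi\in\mtlmso$ of depth at most $n$, where $n\ge1$. We construct two words on which $\phi_*$ differs and $\psi$ agrees. Each consists of two short bursts of events one time unit apart, and they differ only in how the bursts interleave when superimposed. Arguments of this kind are familiar from \cite{PD06,HOW19}. Here we interleave whole blocks of letters, chosen so that a finite monoid cannot tell one inner block boundary from another.

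\paragraph{Constructing the words.}
Choose $0<\epsilon<\frac12$ such that no end point $e$ of an interval in $\psi$ satisfies $0<|e-k|<\epsilon$ for some $k\in\{-1,0,1\}$. Let $N=2n+2$ and $m=n+1$. For a parameter $p\ge1$, put
\[
A=a^p,\qquad C=(b^p\,c\,b^p)^p,\qquad D=b^p .
\]
Define blocks $A_k=A$ and $B_k=C$ for $1\le k\le N$, with the single exception $B_m=D$. Consider the two \emph{schedules}
\[
\begin{array}{l}
A_1B_1\cdots A_{m-1}B_{m-1}\ \ A_m\,B_m\,A_{m+1}\,B_{m+1}\ \ A_{m+2}B_{m+2}\cdots A_NB_N,\\[2pt]
A_1B_1\cdots A_{m-1}B_{m-1}\ \ A_m\,A_{m+1}\,B_m\,B_{m+1}\ \ A_{m+2}B_{m+2}\cdots A_NB_N .
\end{array}
\]
Let $\ell$ be their length. Give the letter in place $s\in\{0,\dots,\ell-1\}$ of a schedule the time stamp $s\epsilon/\ell$ if it is an $a$, and $1+s\epsilon/\ell$ otherwise. Sorting by time turns the first schedule into a timed word $\aaa_p$ and the second into $\bbb_p$. Both are strictly monotonic and have the same untimed word
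\[
u=A_1\cdots A_N\ B_1\cdots B_N .
\]
We call $A_1\cdots A_N$ and $B_1\cdots B_N$ the two \emph{bursts}.

When $x$ and $y$ are frozen at two $a$'s, $W$ holds exactly at the $b$'s and $c$'s scheduled between them. The last letter of $A_m$ and the first letter of $A_{m+1}$ show that $\aaa_p\models\phi_*$. In the second schedule every maximal factor over $\{b,c\}$ contains a $c$. Hence $\bbb_p\not\models\phi_*$.

\paragraph{What one clock can see.}
For a position $i$, let $Z_k(i)$ be the set of positions in the first $k$ blocks of the burst that does not contain $i$. For $\rho\in\{\aaa_p,\bbb_p\}$, let $\cut_\rho(i)$ be the number of blocks of that burst scheduled before $i$. Thus
\begin{equation}\label{eq:cut}
\cut_\rho(i)=k-1 \text{ for } i \text{ in } A_k,\qquad \cut_\rho(i)=k \text{ for } i \text{ in } B_k,
\end{equation}
except that in $\bbb_p$ the value is $m-1$ on $A_{m+1}$ and $m+1$ on $B_m$.

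Every difference $\tau_j-\tau_i$ lies in one of the sets
\[
(-1-\epsilon,-1),\ (-1,-1+\epsilon),\ (-\epsilon,0),\ \{0\},\ (0,\epsilon),\ (1-\epsilon,1),\ (1,1+\epsilon).
\]
Each interval of $\psi$ either contains such a set or is disjoint from it. If $i$ and $j$ lie in the same burst, their order determines the set. Otherwise it is determined by their order and by whether $j\in Z_{\cut_\rho(i)}(i)$. The burst of a position is visible from its letter. We have shown the following.

\begin{proposition}\label{prop:see}
For each interval $I$ of $\psi$, the set $\{j\mid\tau_j-\tau_i\in I\}$ is definable in $u$ from $i$ and $Z_{\cut_\rho(i)}(i)$, by a formula that depends on neither $p$ nor $\rho$. \qed
\end{proposition}

Call the blocks $A_k$ and $B_k$ \emph{$d$-outer} if $k\le d$ or $k>N-d$. Let $u_d$ be the word $u$ in which every letter of a $d$-outer block is tagged with the index of that block. The alphabet of $u_d$ does not depend on $p$.

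\begin{proposition}\label{prop:pump}
For every $d<n$ and MSO formula $\xi(z,Z)$ there is $q\ge1$ with the following property. If $q$ divides $p$ and $i$ is any position, then the truth of $\xi(i,Z_k(i))$ in $u_d$ is the same for all $k$ with $d+1\le k\le N-d-1$.
\end{proposition}
\begin{proof}
Encode $z$ and $Z$ by two extra bits on each letter. By B\"uchi's theorem (see \cite{Tho97}) there is a morphism $h$ into a finite monoid such that replacing a factor by one with the same image preserves the truth of $\xi$. Choose $q$ so that all $q$-th powers in this monoid are idempotent, and let $q$ divide $p$.

For $t\in\{0,1\}$, let $h_t(w)$ be the image of the untagged word $w$ when all its $z$-bits are $0$ and all its $Z$-bits are $t$. Then $h_t(A)$, $h_t(C)$ and $h_t(D)$ are idempotent. Since $C$ begins and ends with $D$, we also have $h_t(CD)=h_t(DC)=h_t(C)$.

Changing $k$ affects only blocks $d+1,\dots,N-d$ of the burst not containing $i$. These blocks are untagged. Blocks $d+1,\dots,k$ have $Z$-bit $1$, blocks $k+1,\dots,N-d$ have $Z$-bit $0$, and both groups are non-empty. Also $B_{d+1}=B_{N-d}=C$, because $d+1<m<N-d$. So the image of this factor is $h_1(A)h_0(A)$ in the first burst and $h_1(C)h_0(C)$ in the second, whatever $k$ is. \qed
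\end{proof}

The next lemma says that each level of nesting reveals at most one more block at either end of a burst.

\begin{lemma}\label{lem:depth}
Let $\chi$ be a subformula of $\psi$ of depth at most $d$, where $d\le n$. There are an MSO formula $\chi^*(z)$ and $q\ge1$ such that, for all multiples $p$ of $q$, both $\rho\in\{\aaa_p,\bbb_p\}$ and all positions $i$,
\[
\rho,i\models\chi \quad\text{iff}\quad u_d\models\chi^*(i).
\]
\end{lemma}
\begin{proof}
We use induction on $\chi$, taking common multiples of the numbers $q$ as needed. Letters and boolean connectives are immediate.

Let $\chi=\langle\mu;I_1,\dots,I_s\rangle(\chi_1,\dots,\chi_r)$ have depth at most $d+1\le n$. In $\mu$, replace each $X_l$ by the formula $\chi_l^*$ for $u_d$, and each $Y_l$ by its definition from Proposition~\ref{prop:see}. This gives a formula $\xi(z,Z)$, independent of $p$ and $\rho$, with
\[
\rho,i\models\chi\quad\text{iff}\quad u_d\models\xi\bigl(i,Z_{\cut_\rho(i)}(i)\bigr).
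\]
Let $p$ also be a multiple of the number that Proposition~\ref{prop:pump} gives for $\xi$.

\emph{Case 1: $i$ lies in a $(d+1)$-outer block.} The index of this block is neither $m$ nor $m+1$, so (\ref{eq:cut}) gives the same cut $k$ in both words. This $k$ can be read from the letter and tag of $i$ in $u_{d+1}$. Moreover $k\le d+1$ or $k\ge N-d-1$. So either $Z_k(i)$ or its complement within its burst consists of blocks tagged in $u_{d+1}$. Hence $Z_k(i)$ is definable from $i$ in $u_{d+1}$.

\emph{Case 2: $i$ lies in any other block.} Then $d+1\le\cut_\rho(i)\le N-d-1$. This follows from (\ref{eq:cut}), and it also holds for the exceptional values $m-1=n$ and $m+1=n+2$, since $d<n$. By Proposition~\ref{prop:pump} we may replace $Z_{\cut_\rho(i)}(i)$ by $Z_{d+1}(i)$, which is definable from $i$ in $u_{d+1}$.

The tags of $u_{d+1}$ tell which case applies, and they determine the tags of $u_d$. Substituting the appropriate definition of $Z$ into $\xi$ gives $\chi^*$. \qed
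\end{proof}

\begin{proof}[of Theorem~\ref{thm:sep}]
Apply Lemma~\ref{lem:depth} to $\psi$ with $d=n$, and take $p=q$. The word $u_n$ is the same for $\aaa_p$ and $\bbb_p$, so $\psi$ does not distinguish them. But $\phi_*$ does.

For infinite words, append $(c,M)(c,2M)\cdots$ to both words, where $M-2$ is positive and exceeds the absolute value of every finite end point in $\psi$. This does not affect $\phi_*$. The new positions are definable as those after the last $b$. If $i$ or $j$ is new, the order of $i$ and $j$ determines whether $\tau_j-\tau_i$ lies in a given interval of $\psi$. So Proposition~\ref{prop:see} remains true, and a new position $i$ needs no parameter $Z$. The morphism in Proposition~\ref{prop:pump} also exists for MSO over infinite words. The rest of the proof is unchanged. \qed
\end{proof}

\section{Embedding $\TPTL$ into its Two-Clock Fragment}
\label{sec:two}

We now show that Theorem~\ref{thm:sep} has no analogue for a larger number of clocks.

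\begin{theorem}\label{thm:two}
Let $O$ be $\{\F\}$, $\{\mathsf U\}$, $\{\F,\Pa\}$ or $\{\mathsf U,\mathsf S\}$. From a closed formula of $\TPTL[O]$ one can construct a closed formula of $\TPTL^2[O]$ that is equivalent to it at every position of every timed order. The new formula uses only constants of the given one.
\end{theorem}

The idea is that a guard on a stored time stamp selects an upward closed set of positions, and such sets are linearly ordered by inclusion. They cut the order into layers, and each layer is delimited by only two clocks. We shall repeatedly use the following fact. If $X$ and $Y$ are upward closed and $Z$ is arbitrary, then
\begin{equation}\label{eq:helly}
X\cap Y\cap Z\ne\emptyset\quad\text{iff}\quad X\cap Z\neq\emptyset\ \text{ and }\ Y\cap Z\ne\emptyset,
\end{equation}
because $X\cap Y$ equals $X$ or $Y$. The reduction of a common witness to pairwise witnesses is also the basis of Fortin's three-variable theorem \cite{For19}. The additional difficulty here is that a formula cannot return to a stored position when there is no past modality, or when time stamps repeat.

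\subsection{Thresholds and Simple Properties}
Fix $O$, and let $\mathcal L$ be $\TPTL^2[O]$ with the clocks $x$ and $y$. For closed $\alpha\in\mathcal L$, write $\alpha(i)$ if $\alpha$ holds at $i$. If $y$ is not free in $\theta\in\mathcal L$, write $\theta(i,j)$ if $\theta$ holds at $j$ when $x$ has the value $\tau_i$. Call $\theta$ a \emph{threshold} if this relation is monotone in every timed order. The formulas $\top$, $\bot$ and all guards on $x$ are thresholds. Let $\theta^y$ be $\theta$ with $x$ and $y$ exchanged throughout.

If $O$ has a past modality, every tuple $(i_1,\dots,i_m)$ of positions is \emph{admissible}. Otherwise the admissible tuples are those with $i_1\le\dots\le i_m$.

\begin{definition}
A property of admissible tuples $(i_1,\dots,i_m)$ is \emph{simple} if, over all timed orders, it is equivalent to a fixed boolean combination of statements $\alpha(i_p)$ with $\alpha\in\mathcal L$ closed, and $\theta(i_p,i_q)$ with $\theta$ a threshold and $p\le q$.
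\end{definition}
A statement $\theta(i_p,i_p)$ says that the closed formula $x.\theta$ holds at $i_p$. In particular, a simple property of a single position is defined by a closed formula of $\mathcal L$.

For the next two lemmas, fix closed formulas $\alpha,\beta\in\mathcal L$, thresholds $\theta,\eta$ and indices $p,q\le m$. An admissible tuple determines three upward closed sets:
\[
H=\{k\mid k>i_m\},\qquad A=\{k\mid\theta(i_p,k)\},\qquad B=\{k\mid\eta(i_q,k)\}.
\]

\begin{lemma}\label{lem:some}
The property ``$\alpha$ holds somewhere in $(H\cap A)\setminus B$'' is simple.
\end{lemma}
\begin{proof}
Let $Z=\{k\notin B\mid\alpha(k)\}$, so that the property is $H\cap A\cap Z\ne\emptyset$. Put $\kappa=\neg\F(\alpha\land\neg\eta)$. Then $\kappa(i,j)$ says that $\eta(i,k)$ holds for all $k>j$ with $\alpha(k)$, so $\kappa$ is a threshold. Hence $H\cap Z\neq\emptyset$, which is $\neg\kappa(i_q,i_m)$, is simple. Define
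\[
R(i,j)\quad\text{iff}\quad\exists k.\ \alpha(k)\land\theta(i,k)\land\neg\eta(j,k).
\]
This relation is monotone because $\theta$ and $\eta$ are thresholds. It follows that the relation $R'$ given by $R'(j,i)\Leftrightarrow\neg R(i,j)$ is monotone too.

\emph{Case 1: $O$ has a past modality.} By (\ref{eq:helly}) it remains to express $A\cap Z\ne\emptyset$, which is $R(i_p,i_q)$. The formulas $y.\E(\alpha\land\theta\land\neg\eta^y)$ and $\neg y.\E(\alpha\land\theta^y\land\neg\eta)$ define $R$ and $R'$ respectively, so both are thresholds. Use the first if $p\le q$ and the second otherwise.

In the remaining cases $O$ has no past modality. Put $H'=\{k\mid k>\max(i_p,i_q)\}$. Admissibility gives $H\subseteq H'$. By (\ref{eq:helly}) with $X=H$ and $Y=H'\cap A$, it remains to express $H'\cap A\cap Z\neq\emptyset$.

\emph{Case 2: $p\ge q$.} Let $\zeta=\neg y.\F(\alpha\land\theta^y\land\neg\eta)$. Then $\zeta(j,i)$ says that every $k>i$ with $\alpha(k)$ and $\theta(i,k)$ satisfies $\eta(j,k)$. Increasing $i$ leaves fewer such $k$, and decreasing $j$ preserves $\eta(j,k)$. So $\zeta$ is a threshold, and the required property is $\neg\zeta(i_q,i_p)$.

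\emph{Case 3: $p<q$.} The required property is $\chi(i_p,i_q)$, where $\chi=y.\F(\alpha\land\theta\land\neg\eta^y)$. This formula need not be a threshold. Let $\gamma$ be the closed formula $y.\F(\alpha\land\neg\eta^y)$. By (\ref{eq:helly}), for all $i$ and $j$,
\[
\chi(i,j)\quad\text{iff}\quad\gamma(j)\text{ and }R(i,j).
\]
Now put $\hat\chi=(\gamma\to\chi)\land\neg\F(\gamma\land\neg\chi)$. Then $\hat\chi(i,j)$ says that $R(i,k)$ holds for all $k\ge j$ with $\gamma(k)$, so $\hat\chi$ is a threshold. If $\gamma(j)$ holds, then $\hat\chi(i,j)$ is equivalent to $R(i,j)$, by monotonicity of $R$. Hence $\chi(i_p,i_q)$ is equivalent to $\gamma(i_q)\land\hat\chi(i_p,i_q)$. \qed
\end{proof}

\begin{lemma}\label{lem:until}
Suppose that $\mathsf U\in O$. The property ``$\beta$ holds at some $j\in H\cap A$, and $\alpha$ holds at all members of $H\cap A$ before $j$'' is simple.
\end{lemma}
\begin{proof}
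By Lemma~\ref{lem:some}, the condition $H\setminus A=\emptyset$ is simple. When it holds, the property says that $\alpha\U\beta$ holds at $i_m$.

Suppose that it fails. As $A$ is upward closed, $A\subseteq H$ and $i_m\notin A$. Let $\lambda=(\theta\to\alpha)\U(\theta\land\beta)$. Any position $k\notin A$ precedes all of $A$, so for any such $k$ the property is equivalent to $\lambda(i_p,k)$. If $O$ has no past modality, then $i_p\le i_m$ and so $i_p\notin A$. The property then says that $x.\lambda$ holds at $i_p$. If $O$ has a past modality, it says that $x.\E(\neg\theta\land\lambda)$ holds at $i_p$. \qed
\end{proof}

\subsection{The Translation}

\begin{lemma}\label{lem:simple}
Let $\phi\in\TPTL[O]$ and $m\geq 1$, and let $h$ map the clocks to $\{1,\dots,m\}$. The property ``$\phi$ holds at $i_m$ when each clock $w$ has the value $\tau_{i_{h(w)}}$'' is simple.
\end{lemma}
\begin{proof}
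We use induction on $\phi$, for all $m$ and $h$ at once. A letter is a closed formula. A guard on $w$ is a threshold applied to $(i_{h(w)},i_m)$. Boolean connectives are immediate. For $w.\phi_1$, apply the hypothesis to $\phi_1$ with $h(w)$ changed to $m$.

Let $\phi=\phi_1\U\phi_2$. For $j\in H$ the tuple $(i_1,\dots,i_m,j)$ is admissible. By the hypothesis for $m+1$ and the same $h$, the truth of $\phi_1$ at $j$ and that of $\phi_2$ at $j$ are simple properties of this tuple. Split into cases according to the truth values of those of their constituent statements that do not mention $j$. Each remaining statement is a closed formula at $j$, or has the form $j\in A_s$ for one of finitely many sets
\[
A_s=\{k\mid\theta_s(i_{p_s},k)\},\qquad 1\le s\le r,
\]
where $\theta_s$ is a threshold and $p_s\le m$.

The sets $H\cap A_s$ form a chain, and each inclusion between two of them is simple by Lemma~\ref{lem:some}. After a further split into simple cases and a renumbering, we may assume that $H\cap A_1\supseteq\dots\supseteq H\cap A_r$. Let $A_0$ and $A_{r+1}$ be given by the thresholds $\top$ and $\bot$. The \emph{layers}
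\[
L_s=(H\cap A_s)\setminus A_{s+1},\qquad 0\le s\le r,
\]
partition $H$ into consecutive, possibly empty, intervals. A position of $L_s$ belongs to $A_t$ iff $t\le s$. Hence on $L_s$ the formulas $\phi_1$ and $\phi_2$ agree with closed formulas $\alpha_s$ and $\beta_s$ of $\mathcal L$, which depend only on the case.

We claim that $\phi$ holds at $i_m$ iff, for some $s$,
\begin{itemize}
\item[(i)] $\alpha_t$ holds throughout $L_t$ for every $t<s$,
\item[(ii)] $\beta_s$ holds somewhere in $L_s$, and
\item[(iii)] $\beta_s$ holds at some $j\in H\cap A_s$, and $\alpha_s$ holds at all members of $H\cap A_s$ before $j$.
\end{itemize}
A witness for $\phi$ that lies in $L_s$ gives all three conditions. Conversely, take the smaller of the witnesses for (ii) and (iii). It lies in $L_s$, because $L_s$ is an initial segment of $H\cap A_s$. It satisfies $\beta_s$, and $\alpha_s$ holds before it in $L_s$. By (i) it is a witness for $\phi$.

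Conditions (i) and (ii) are simple by Lemma~\ref{lem:some}, and (iii) is simple by Lemma~\ref{lem:until}. For $\phi=\F\phi_2$ only (ii) is needed, so no $\mathsf U$ is introduced in the unary fragments.

The cases of $\mathsf S$ and $\Pa$ are mirror images. Here all tuples are admissible, and a relation is monotone for the reversed order iff its complement is monotone for the given order. So reversing the order leaves the class of simple properties unchanged. The argument above, including Lemmas~\ref{lem:some} and~\ref{lem:until}, therefore applies with past and future exchanged. \qed
\end{proof}

Theorem~\ref{thm:two} is the case $m=1$ of Lemma~\ref{lem:simple}. Every step is an explicit construction, and no step creates a guard other than by renaming a clock.

\begin{remark}
The original syntax of $\TPTL$ \cite{AH94} can also compare two clocks. The statement $\tau_{i_p}-\tau_{i_q}\succ c$ is a guard at $(i_q,i_p)$, and also a negated guard with constant $-c$ at $(i_p,i_q)$. It is therefore simple, and the reduction to two clocks covers such constraints.
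\end{remark}

\section{Embedding First-Order Logic into $\TPTL^2\uu$}
\label{sec:fo}

In this section the models are timed words, finite or infinite.

\begin{theorem}\label{thm:fo}
From a sentence of $\FO_K$ one can construct a closed formula of $\TPTL^2\uu$, with constants in $K$, that defines the same timed language. Hence $\TPTL^2\uu\equiv\TPTL\us\equiv\FO_K$.
\end{theorem}

Call a closed formula of $\TPTL\uu$, with any number of clocks, a \emph{future formula}. By Theorem~\ref{thm:two} it suffices to construct one of these. A future formula holds at position $e$ of $\rho$ iff it holds at the first position of $\rho^e$.

We expand timed words by monotone functions on positions and prove that quantifiers can be eliminated in the expansion. A future formula can check a configuration of finitely many positions by visiting them from left to right. We therefore search for the leftmost position of the configuration, instead of the quantified position. Lemma~\ref{lem:exist} is a timed version of a step in Rabinovich's proof of Kamp's theorem \cite{Rab14}. Extremal images under order-preserving relations were used by Bollig \emph{et al.} \cite{BFG18}, in a logic that moves in both directions.

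\subsection{Links and Jumps}
A \emph{link} is one of the following relations on positions, where $c\in K$ and $\alpha$ is a future formula:
\[
\begin{array}{lcl}
G_{\succ c}(i,j) &\text{ iff }& \tau_j-\tau_i\succ c\\
\Gap(i,j) &\text{ iff }& \text{some position } k \text{ satisfies } i<k<j\\
\Occ_\alpha(i,j) &\text{ iff }& \alpha \text{ holds at some } k \text{ with } i\le k\le j .
\end{array}
\]
Every link is monotone. Its truth at $(i,j)$ is unchanged on passing to a suffix that contains $i$ and $j$. Note that $i\le j$ is $\Occ_\top(i,j)$, that ``$\alpha$ holds at $i$'' is $\Occ_\alpha(i,i)$, and that $j=i+1$ is $i<j\land\neg\Gap(i,j)$. The constant $\fst$ denotes the first position. A future formula \emph{expresses} a sentence if the two have the same language.

\begin{lemma}\label{lem:exist}
Let $\Psi$ be a boolean combination of links applied to $\fst,z_1,\dots,z_k$. Then $\exists z_1\cdots\exists z_k\,\Psi$ is expressed by a future formula.
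\end{lemma}
\begin{proof}
We may assume that $\Psi$ is a conjunction of literals. Replace each positive $\Gap$ or $\Occ_\alpha$ literal by its definition, using a new existential variable. Split into cases according to the relative order of $\fst$ and all the variables, and identify those that are equal. After renaming, $\fst=z_0<z_1<\dots<z_r$.

A literal $\neg\Occ_\alpha(z_p,z_q)$ says that $\neg\alpha$ holds on $[z_p,z_q]$, and $\neg\Gap(z_p,z_q)$ says that $\bot$ holds on $(z_p,z_q)$. Each is a conjunction of requirements that a future formula hold at some $z_s$, or throughout some interval $(z_{s-1},z_s)$. A timing literal on $z_p$ and $z_q$, where $p\le q$, can be tested at $z_q$ by a guard or a negated guard on a clock $x_p$ frozen at $z_p$. Here we use $K=-K$.

Let $\gamma_s$ be the conjunction of the requirements and tests at $z_s$. Let $\beta_s$ be the conjunction of the requirements on $(z_{s-1},z_s)$. The case is expressed by
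\[
x_0.\bigl(\gamma_0\land\bigl(\beta_1\U x_1.(\gamma_1\land\cdots\land(\beta_r\U x_r.\gamma_r)\cdots)\bigr)\bigr).
\]
Take the disjunction over all cases. \qed
\end{proof}

Add to $\dom(\rho)$ a greatest element $\infty$. Each link $R$ gives two functions, called \emph{jumps}:
\[
R^+(i)=\min\{j\mid R(i,j)\},\qquad R^-(j)=\min\{i\mid\neg R(i,j)\}.
\]
The minima range over $\dom(\rho)$, with $\min\emptyset=\infty$, and every jump maps $\infty$ to $\infty$. As $R$ is monotone, both jumps are non-decreasing, and for $i,j\in\dom(\rho)$,
\begin{equation}\label{eq:adj}
R(i,j)\quad\text{iff}\quad R^+(i)\le j\quad\text{iff}\quad i<R^-(j).
\end{equation}
If $f$ is one of $R^+$ and $R^-$, let $\tilde f$ be the other. By (\ref{eq:adj}), for $i,j\in\dom(\rho)$ the statement $f(i)\le j$ is a link or a negated link, and it is equivalent to $i<\tilde f(j)$. Since links are unchanged in suffixes,
\begin{equation}\label{eq:suffix}
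\text{the jump } f, \text{ computed in } \rho^e, \text{ maps each } i\ge e \text{ to } \max(f(i),e).
\end{equation}

Three kinds of jumps receive names. The jump $\nxt_\alpha=\Occ_\alpha^+$ gives the first position at or after its argument where $\alpha$ holds. The jump $\suc=\Occ_\top^-$ gives the next position, or $\infty$ if there is none. The jump $\prd=\Gap^-$ maps every position other than $\fst$ to the preceding one.

For every jump $f$ there is a future formula $\out_f$ that holds at $i$ iff $f(i)=\infty$. Indeed, by (\ref{eq:suffix}), $f(i)=\infty$ iff $\rho^i$ does not satisfy $\exists z\,(f(\fst)\le z)$, and Lemma~\ref{lem:exist} applies to this sentence.

\emph{Terms} are built from variables, $\fst$ and $\infty$ by applying jumps, so a term contains at most one variable. Variables range over $\dom(\rho)$. A \emph{jump formula} is a boolean combination of comparisons $s\le t$ between terms.

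\begin{lemma}\label{lem:onevar}
If the jump formula $\phi$ has no variable other than $z$, then $\exists z\,\phi$ is expressed by a future formula.
\end{lemma}
\begin{proof}
Split into cases according to which subterms of $\phi$ have the value $\infty$. We need only consider cases in which $z$ and $\fst$ are finite, the constant $\infty$ is infinite, and $f(t)$ is infinite whenever $t$ is. Represent each finite subterm $t$ by an existential variable $v_t$, where $v_z$ is $z$ and $v_{\fst}$ is $\fst$.

If $t$ is finite and $f(t)$ is infinite, require that $\out_f$ hold at $v_t$. If both are finite, require that $v_{f(t)}=f(v_t)$, that is,
\[
f(v_t)\le v_{f(t)}\ \land\ \bigl(v_{f(t)}=\fst\ \lor\ \exists w\,(v_{f(t)}=w+1\land\neg\,(f(v_t)\le w))\bigr).
\]
These requirements hold exactly when the case and the values $v_t$ are the correct ones for $z$. Each comparison in $\phi$ becomes a truth value or a comparison between the $v_t$. The resulting sentence is existential over links, so Lemma~\ref{lem:exist} applies. \qed
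\end{proof}

\subsection{Eliminating Quantifiers}
Fix a variable $z$. A comparison is \emph{internal} if $z$ occurs on both of its sides, and \emph{mixed} if $z$ occurs on exactly one side.

\begin{proposition}\label{prop:invert}
Every mixed comparison is equivalent to a boolean combination of comparisons without $z$ and comparisons $z<s'$ in which $s'$ does not contain $z$.
\end{proposition}
\begin{proof}
Let $z$ occur in $t$ but not in $s$. The comparison $s\le t$ is the negation of $t<s$, and $t\le s$ is equivalent to $s=\infty\lor t<\suc(s)$. So it suffices to treat $t<s$, which we do by induction on $t$. There is nothing to prove for $t=z$. The comparison $f(t')<s$ is equivalent to
\[
\bigl(\fst<s<\infty\ \land\ t'<\tilde f(\prd(s))\bigr)\ \lor\ \bigl(s=\infty\ \land\ t'<\nxt_{\out_f}(\fst)\bigr).
\]
Indeed, both formulas are false if $s=\fst$ or $t'=\infty$. In the other cases with $s$ finite, $f(t')<s$ means $f(t')\le\prd(s)$, and (\ref{eq:adj}) applies. For $s=\infty$, note that the positions which $f$ maps to $\infty$ form an upward closed set. Now apply the induction hypothesis to $t'$. \qed
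\end{proof}

\begin{lemma}\label{lem:qe}
For every jump formula $\phi$, the formula $\exists z\,\phi$ is equivalent to a jump formula in the remaining variables.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the set of all subterms of the internal comparisons of $\phi$. Every member of $\mathcal T$ contains $z$. We use induction on $|\mathcal T|$.

Apply Proposition~\ref{prop:invert}, pass to disjunctive normal form, and move the literals without $z$ outside the quantifier. Add the bounds $\fst\le z<\infty$, and split into cases according to which lower bound on $z$ is greatest and which upper bound is least. It remains to treat
\[
\exists z\,(l\le z<r\ \land\ \psi),
\]
where the terms $l$ and $r$ do not contain $z$, and $\psi$ is a conjunction of literals comparing members of $\mathcal T$. If $\mathcal T=\emptyset$, this is equivalent to $l<r$.

Otherwise $z\in\mathcal T$. For $g\in\mathcal T$ put $\psi_g=\psi\land\bigwedge_{t\in\mathcal T}g\le t$. Then $\psi$ is equivalent to the disjunction of the $\psi_g$, so we may fix $g$ and replace $\psi$ by $\psi_g$. Write $g(w)$ for the result of substituting $w$ for $z$ in $g$. This is a non-decreasing function of $w$. So $l\le z<r$ implies $g(l)\le g(z)\le g(r)$, and $g(l)<g(z)<g(r)$ implies $l<z<r$. Our formula is therefore equivalent to the disjunction of
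\begin{align}
&\exists z\,\bigl(l\le z<r\ \land\ g(z)=g(w)\ \land\ \psi_g\bigr)\qquad\text{for } w\in\{l,r\},\label{eq:edge}\\
&\exists z\,\bigl(g(l)<g(z)<g(r)\ \land\ \psi_g\bigr).\label{eq:mid}
\end{align}

In (\ref{eq:edge}) we may replace every occurrence of the subterm $g(z)$ in $\psi_g$ by $g(w)$. Since jumps are unary, this removes $z$ from every term of $\psi_g$ that had $g$ as a subterm. The other conjuncts are mixed comparisons. So all subterms of the remaining internal comparisons lie in $\mathcal T\setminus\{g\}$, and the induction hypothesis applies.

For (\ref{eq:mid}), use Lemma~\ref{lem:onevar} to obtain a future formula $\beta$ that expresses
\[
\exists z\,\bigl(g(z)=\suc(\fst)\ \land\ \psi_g\bigr).
\]
We claim that, for every position $e$,
\begin{equation}\label{eq:beta}
\rho,e\models\beta\quad\text{iff}\quad\text{some } z \text{ satisfies } g(z)=e+1 \text{ and } \psi_g \text{ in } \rho .
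\end{equation}
The formula $\psi_g$ implies $g(z)\le z<\infty$. So the left side of (\ref{eq:beta}) says the same as the right side, but with the jumps computed in $\rho^e$. For a witness $z$ on either side, every term of $\mathcal T$, including $z$, has a value greater than $e$ on that side. By (\ref{eq:suffix}) and induction on terms, every term of $\mathcal T$ then has the same value in $\rho$ and in $\rho^e$. So $z$ is also a witness on the other side, which proves the claim.

If $g(l)<g(z)<\infty$, then $g(z)=e+1$ for a position $e\ge g(l)$. Hence, by (\ref{eq:beta}), formula (\ref{eq:mid}) says that $\beta$ holds at some $e\ge g(l)$ with $e+1<g(r)$. This is the jump formula $\suc(\nxt_\beta(g(l)))<g(r)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fo}]
The atoms of $\FO_K$ are links, so by (\ref{eq:adj}) they are equivalent to jump formulas. Given a sentence, remove its quantifiers from the inside out by Lemma~\ref{lem:qe}. The result is a jump formula without variables. Lemma~\ref{lem:onevar}, with a vacuous quantifier, turns it into a future formula. Theorem~\ref{thm:two} then reduces the number of clocks to two. All the constructions are effective and keep the constants within $K$. \qed
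\end{proof}

Together, the three theorems determine the clock hierarchy in pointwise time.

\begin{corollary}
Let $K=\mathbb Z$. Over finite timed words, with either weakly or strictly monotonic time,
\[
\mtlus\ \subsetneq\ \TPTL^1\us\ \subsetneq\ \TPTL^2\uu\ \equiv\ \TPTL\us\ \equiv\ \FO[<,+1].
\]
For each $O$ in Theorem~\ref{thm:two}, we have $\TPTL^1[O]\subsetneq\TPTL^2[O]\equiv\TPTL[O]$ over both finite and infinite timed words.
\end{corollary}
\begin{proof}
The first strict containment is the theorem of Pandya and Shah \cite{PS11}, whose separating formula has one clock. The equivalences are Theorems~\ref{thm:two} and~\ref{thm:fo}, and they give the other containments. These are strict because $\phi_*\in\TPTL^2[\F]$ is not expressible in $\TPTL^1\us$, by Theorem~\ref{thm:sep} and Proposition~\ref{prop:contain}. \qed
\end{proof}

\end{document}
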